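\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}
\newtheorem{rem}[theorem]{Remark}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\C{{\cal C}}
\def\dd{\mathrm d}
\def\phi{\varphi}
\def\eps{\varepsilon}

\title{Which Hamiltonian systems admit energy-preserving symplectic integrators?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a given Hamiltonian system can be integrated, with constant stepsize, by a computable method that is symplectic and conserves the energy exactly. With no assumption on the first integrals, we show that such a method yields an addition theorem for the exact flow, and hence solves the system by quadratures. For an algebraic Hamiltonian that has compact energy shells and is not superintegrable, we prove that a method of this kind, using a bounded number of algebraic operations per step, exists if and only if the system is algebraically completely integrable. In that case methods of every order can be built from the Gauss formulae. We also prove that no such method exists for the Kepler problem, for any gravitational $N$-body problem, for the H\'enon-Heiles problem, or for any polynomial potential of degree $5$ or at least $7$.
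\end{abstract}

\pagestyle{myheadings} \thispagestyle{plain}
\markboth{}{ENERGY-PRESERVING SYMPLECTIC INTEGRATORS AND INTEGRABILITY}

\section{Introduction}

Let $H$ be a nonconstant analytic function on a connected open set $U\subset\RR^n$, $n=2m$. The flow $\phi_t$ of the system
\begin{equation}\label{ode}
\dot y=J\nabla H(y)\equiv f(y),\qquad y=(q,p),\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
conserves both $H$ and the symplectic form $\omega=\sum_j\dd q_j\wedge\dd p_j$. Numerical methods of any order are available that retain either property \cite{HLW}. We write \emph{EPS} for a method that is energy-preserving and symplectic at the same time.

The basic obstruction to EPS methods is due to Ge and Marsden \cite{GM}: if $H$ has no further first integral, an EPS method follows the exact trajectories, up to a change of time. As Tupper \cite{Tu} points out, this makes non-existence plausible but does not prove it, since it does not say what a method can compute. The hypothesis also fails whenever the system has a continuous symmetry with a conserved momentum. Other negative results concern centered schemes \cite{FW}, B-series \cite{CFM} and, for $m=1$, methods that sample $H$ at finitely many points \cite{Tu}. They show that a method must fail on \emph{some} Hamiltonian, and leave room for a method designed for a given one.

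On the positive side, one may weaken the requirements. Brugnano, Iavernaro and Trigiante \cite{BIT} perturb the Gauss formulae within the class of symplectic Runge-Kutta methods, and retune the perturbation at each step so that the energy is conserved (see also \cite{BGI}). In \cite{KMO} the stepsize plays a similar role. True EPS maps are known for particular integrable systems, in the form of integrable discretizations and B\"acklund transformations \cite{MV,HKR,Su}. Kuznetsov and Vanhaecke \cite{KV} obtain many of them as translations on Jacobians of spectral curves.

The question behind all this work is which systems possess an EPS method. We prove three results about it.
\begin{enumerate}
\item For any $H$, an analytic EPS method gives a formula for $y(t+\tau)$ in terms of $y(0)$, $y(t)$ and $y(\tau)$, made of the same kind of functions as the method. The exact solution, including its time parametrization, then follows by quadratures.
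\item If $H$ is algebraic and an EPS method of bounded algebraic complexity exists, every solution is finitely many-valued in complex time. If the energy shells are compact, there are also at least $m$ independent algebraic first integrals.
\item Every algebraically completely integrable system has algebraic EPS methods of arbitrarily high order.
\end{enumerate}
Together they give our main result, Theorem \ref{main}:

\smallskip

\textit{Let $H$ be algebraic, with compact energy shells and at most $m$ independent algebraic first integrals. An EPS method of bounded complexity exists if and only if the system is algebraically completely integrable.}

\smallskip

The hypotheses hold, for example, near a nonresonant minimum of any polynomial Hamiltonian. Integrability is part of the conclusion. The negative statements allow the method to be tailored to $H$, to be defined only on a small ball and for a sequence of stepsizes, and to have coefficients that depend arbitrarily on the stepsize. Liouville integrability does not suffice for existence. Of the three test problems of \cite{BIT}, the quartic central force problem has algebraic EPS methods of every order, whereas the Kepler and H\'enon-Heiles problems have none.

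Section \ref{definition} specifies the methods under study, and Section \ref{addition} derives the addition formula. Necessary conditions are proved in Section \ref{necessary}, and the converse in Section \ref{existence}. Section \ref{tests} applies the theory to concrete problems.

\section{Definition of the methods}\label{definition}

A class $\C$ of real analytic functions, in any number of variables, is \emph{admissible} if it contains the real polynomials and is closed under restriction, composition, differentiation, and local solution of implicit equations with nonsingular Jacobian. One example is the class of \emph{Nash functions}, that is, analytic functions that are algebraic over the rational functions \cite[Chap.~8]{BCR}. Larger classes are generated by adjoining $\exp$, $\sin$, or any other functions that one is prepared to evaluate. We call $H$ \emph{algebraic} if $U$ is semialgebraic and $H$ is Nash.

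\begin{definition}
A \emph{$\C$-integrator} near $y_0\in U$ is a map $G(\eps,y)$ of class $\C$, defined near $(0,y_0)$, such that
\begin{equation}\label{cons}
G(\eps,y)=y+\eps^\kappa f(y)+O(\eps^{\kappa+1})
\end{equation}
for some integer $\kappa\ge1$. The stepsize is $h=\eps^\kappa$. The integrator is EPS if each $G(\eps,\cdot)$ is symplectic and conserves $H$. It is \emph{algebraic} if $G$ is Nash.
\end{definition}

Differentiating $H(G(\eps,y))=H(y)$ and using $G_yJG_y^T=J$, we find that an EPS integrator commutes with the exact flow:
\begin{equation}\label{comm}
G_y\,f(y)=G_yJG_y^T\,\nabla H(G)=f(G).
\end{equation}

\subsection{Methods of bounded complexity}
An algorithm may contain branches and need not depend smoothly on $h$. To allow for this, we say that a set has \emph{complexity at most $d$} if it is described by a Boolean combination of at most $d$ real polynomial inequalities of degree at most $d$.

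\begin{definition}
Let $H$ be algebraic and let $B\subset U$ be an open ball. A \emph{method of bounded complexity} is a family of maps $\Phi_h:B\to U$, indexed by a set of positive stepsizes accumulating at $0$, whose graphs have complexity bounded independently of $h$, and such that
$$\sup_{y\in B}|\Phi_h(y)-y-hf(y)|=o(h).$$
It is EPS if each $\Phi_h$ conserves $H$ and has a symplectic Jacobian almost everywhere.
\end{definition}

By the Tarski-Seidenberg theorem, this covers any consistent procedure made of a bounded number of arithmetic operations, comparisons, evaluations of $H$ and its derivatives, and exact solutions of equations built from these (a solution being selected by inequalities). Examples are Runge-Kutta, partitioned and multiderivative methods, kinetic-potential splittings, projection methods, and the methods of \cite{BIT}.

\begin{lemma}\label{reduction}
An algebraic $H$ has an EPS method of bounded complexity on some ball if and only if it has an algebraic EPS integrator near some point.
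\end{lemma}

\begin{proof}
A Nash map is semialgebraic on a small box, which gives the ``if'' part. For the converse we use standard properties of semialgebraic sets \cite{BCR,vdD}. The subsets of $\RR^{2n}$ of complexity at most $d$ form a semialgebraic family $\Gamma_\lambda$. Let $S$ be the set of triples $(h,\eta,\lambda)$, $h>0$, such that $\Gamma_\lambda$ is the graph of a map $B\to U$ that conserves $H$, is symplectic almost everywhere, and differs from $y+hf(y)$ by at most $\eta h$. A semialgebraic set is null exactly when its interior is empty, so $S$ is semialgebraic.

Let $\eta_0(h)$ be the infimum of the values $\eta$ occurring with $h$ in $S$. This semialgebraic function tends to $0$ along a sequence $h\to0$. Hence it is defined on an interval $(0,h_0)$ and has limit $0$. Choose $\lambda(h)$ semialgebraically with $(h,\eta_0(h)+h,\lambda(h))\in S$. We obtain an EPS method $\Phi(h,y)$ that is semialgebraic in both variables.

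Each component $w$ of $\Phi$ satisfies a squarefree polynomial equation $P(h,y,w)=0$, and $\Phi$ is continuous off the zeros of a polynomial $Q\ne0$. Write the product of $Q$ and of the leading coefficients and discriminants of these equations as $h^j\Delta(h,y)$, with $\Delta(0,\cdot)\not\equiv0$. Choose $y_0\in B$ with $\Delta(0,y_0)\ne0$. On a small complex polydisc about $(0,y_0)$, the roots can branch or become unbounded only along $h=0$. After a substitution $h=\eps^\kappa$ they are therefore single-valued, with at most a pole along $\eps=0$. By continuity, each component of $\Phi(\eps^\kappa,y)$ coincides with one root for $\eps>0$ and $y$ real. Consistency forces the Laurent expansion in $\eps$ to have the form \eqref{cons}, and the two conservation laws extend by analyticity.
\end{proof}

\section{The addition formula}\label{addition}

The idea is that a fixed number of forward and backward steps of the method, with suitable stepsizes, reaches any nearby point of the exact trajectory. The maximal rank argument that shows this is borrowed from the orbit theorem of control theory \cite{Ss}.

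\begin{theorem}\label{addthm}
Suppose that $H$ has an EPS $\C$-integrator near $y_0$. Then there are a point $y^*$, arbitrarily close to $y_0$, and a map $\mu(x,y,z)$ of class $\C$ near $(y^*,y^*,y^*)$, such that
\begin{equation}\label{add}
\phi_{t+\tau}(y)=\mu\big(\phi_\tau(y),\,y,\,\phi_t(y)\big)
\end{equation}
for all $y$ near $y^*$ and all small $t,\tau$. Moreover $\mu(y,y,z)=z$, and each map $\mu(x,y,\cdot)$ commutes with the flow.
\end{theorem}

\begin{proof}
Fix a small open neighborhood $W$ of $y_0$. By a \emph{family} we mean a germ $g(a,y)$ of class $\C$ at a point $(0,\bar y)$, with $\bar y\in W$ and any number of parameters $a$, such that
$$g(0,y)=y,\qquad g_y\,f(y)=f(g).$$
By \eqref{comm}, $G$ is a family. Choose a family $g$ for which the generic rank $\rho$ of $g_a$ is as large as possible, so that $1\le\rho\le n$. Let $(a^*,y^*)$ be a point near $(0,\bar y)$ where this rank is attained. Replace $g(a,\cdot)$ by $g(a^*,\cdot)^{-1}\circ g(a^*+a,\cdot)$ and retain $\rho$ suitable parameters. We may then assume that $a\in\RR^\rho$ and that $g_a(0,y^*)$ is injective.

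The composition $G(\eps,g(a,y))$ is a family with parameters $(a,\eps)$. By maximality, for $\eps\ne0$ the matrix
$$\Big(\,G_y(\eps,g)\,g_a\ \Big|\ \frac{G_\eps(\eps,g)}{\kappa\eps^{\kappa-1}}\,\Big)$$
has rank at most $\rho$. Letting $\eps\to0$, the same holds for $(\,g_a\mid f(g)\,)$. Hence $f(g(a,y))=g_a(a,y)\,v(a,y)$ with $v$ analytic. If $a(\tau)$ solves $\dot a=v(a,y)$, $a(0)=0$, then $g(a(\tau),y)$ solves \eqref{ode}, so that
$$g(a(\tau),y)=\phi_\tau(y).$$
The implicit function theorem, applied to $\rho$ components of $g$, gives a map $A(x,y)$ of class $\C$ with $A(g(a,y),y)=a$. Define $\mu(x,y,z)=g(A(x,y),z)$. The last two assertions are immediate, and
$$\mu(\phi_\tau(y),y,\phi_t(y))=g(a(\tau),\phi_t(y))=\phi_t(g(a(\tau),y))=\phi_{t+\tau}(y),$$
which is \eqref{add}.
\end{proof}

\subsection{Geometric interpretation}
Formula \eqref{add} comes from a group law. Fix $y$ near $y^*$ with $f(y)\ne0$. Among the germs at $y$ of submanifolds of class $\C$ that contain the orbit $\phi_t(y)$ for small $t$, let $V$ be one of least dimension $r$.

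\begin{theorem}\label{group}
In the setting of Theorem \ref{addthm}, the following hold.
\begin{itemize}
\item[(i)] A function of class $\C$ on $V$ that vanishes along the orbit vanishes identically.
\item[(ii)] There are an analytic chart $\Theta:(\RR^r,0)\to(V,y)$ and a vector $\xi\ne0$ such that
\begin{equation}\label{chart}
\Theta(u+v)=\mu(\Theta(u),y,\Theta(v)),\qquad \phi_t(\Theta(u))=\Theta(u+t\xi).
\end{equation}
\item[(iii)] The closed forms $\eta_j=\dd u_j$ on $V$ are of class $\C$. Every flow-invariant tensor field of class $\C$ on $V$ has constant components in the chart.
\end{itemize}
In particular, the solution through $y$ is the curve on $V$ determined by the quadratures
$$\int_y^{y(t)}\eta_j=\xi_j\,t,\qquad j=1,\dots,r.$$
\end{theorem}

\begin{proof}
(i) Suppose that the function is not identically zero. Then it, or one of its partial derivatives in $\C$-coordinates on $V$, is a function $\chi$ that vanishes along the orbit while $\dd\chi$ does not. Choose $y'=\phi_t(y)$, with $t$ small, where $\dd\chi\ne0$. Near $y'$ the orbit lies in the $\C$-manifold $\{\chi=0\}$, of dimension $r-1$. By \eqref{add}, the local diffeomorphism $\mu(y,y',\cdot)$ sends $\phi_\tau(y')$ to $\phi_\tau(y)$. The image of $\{\chi=0\}$ contradicts the minimality of $r$.

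(ii) Put $x*z=\mu(x,y,z)$. On the orbit, this operation is the addition of times. Applying (i) to one argument at a time, we see that $*$ maps $V\times V$ into $V$, is commutative and associative there, and has unit $y$. Thus $V$ is a commutative local Lie group. Let $\Theta$ be its exponential map. The orbit is a one-parameter subgroup, so $\phi_t(y)=\Theta(t\xi)$. Since $\mu(x,y,\cdot)$ commutes with the flow, $\phi_t(x)=\phi_t(x*y)=x*\phi_t(y)$ for $x\in V$.

(iii) The fields $\partial/\partial u_j$ at $x$ are obtained by differentiating $x*z$ in $z$ at $z=y$. So they and their dual forms $\eta_j$ are of class $\C$. The components of an invariant tensor field are then functions of class $\C$ that are constant along the orbit, and (i) applies.
\end{proof}

\subsection{The algebraic case}
We use the following classical notion, which goes back to Weierstrass.

\begin{definition}
The joint flow $\psi_u$ of commuting Nash vector fields has an \emph{algebraic addition theorem} if the components of $\psi_{u+v}(y)$, as functions of $(u,v,y)$, are algebraic over the field $\RR(y,\psi_u(y),\psi_v(y))$. System \eqref{ode} is \emph{algebraically completely integrable} if, on some connected open set $U'\subset U$, it has Nash first integrals $F_1=H,F_2,\dots,F_m$, in involution and with independent differentials, whose joint flow has an algebraic addition theorem.
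\end{definition}

By analytic continuation, it suffices to check the addition theorem near one point. It holds when the complex level sets of $F$ form, up to finite covers, an algebraic family of commutative algebraic groups on which the flows are linear. This is the setting of \cite{AvM}.

We shall repeatedly use the following fact: \emph{if $g$ is Nash and $\gamma$ is analytic, then $g\circ\gamma$ is algebraic over $\RR(\gamma)$.} Indeed, let $\sum_ja_jg^j=0$ with polynomials $a_j$ that are not all zero. Take a multi-index $\alpha$ of least order such that some $(\partial^\alpha a_j)\circ\gamma\not\equiv0$. The Leibniz rule gives $\sum_j(\partial^\alpha a_j)(\gamma)\,g(\gamma)^j=0$. In particular, \eqref{add} with $\mu$ Nash is an algebraic addition theorem for $\phi_t$.

\section{Theoretical non-existence results}\label{necessary}

From now on $H$ is algebraic.

\subsection{Branching in complex time}
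Let $\cal M$ be the connected complex manifold of all germs obtained by continuing $H$ analytically in $\CC^n$. The field $f$ is holomorphic on $\cal M$. Suppose that the solution with a given initial point can be continued in $\cal M$ along a closed path of the complex $t$-plane. We call its final position in $\CC^n$ a \emph{return value} of the initial point.

\begin{theorem}\label{branch}
If $H$ has an EPS method of bounded complexity, there is an integer $\ell$ such that every point of $\cal M$ has at most $\ell$ return values.
\end{theorem}

The proof adapts the extension theorem of Weierstrass (see \cite{BVO} for a modern treatment). We give the details because the bound has to be uniform.

\begin{proof}
By Lemma \ref{reduction} and Theorem \ref{addthm}, the $i$th component of $\phi_{t+\tau}(y)$ satisfies an equation, of some degree $d_i$, with coefficients polynomial in $y,\phi_\tau(y),\phi_t(y)$. These equations continue to all of $\cal M$. Also, $f$ is a rational function of $(y,H)$, as one sees by differentiating the minimal equation of $H$, and $H$ is constant along solutions. Hence, for a dense set of initial points, the solution $y(t)$ has two properties: the field $\CC(y(t))$ is closed under differentiation, and $y_i(t+\tau)$ has degree at most $d_i$ over $\CC(y(\tau),y(t))$.

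Fix such a solution, holomorphic for $|t|<\delta$. Applying $\partial_\tau-\partial_t$ to the monic minimal equation of $y_i(t+\tau)$ gives an equation of lower degree, which must be trivial. So each coefficient has the form $e(t+\tau)$, with $e$ meromorphic near $0$. We claim that $e$ extends meromorphically to $\CC$. Clearing denominators, we can write
\begin{equation}\label{weier}
e(t+\tau)\sum_jb_j(t)\beta_j(\tau)=\sum_ja_j(t)\beta_j(\tau),
\end{equation}
where the $\beta_j$ are finitely many linearly independent functions, polynomial in $y(\tau)$, and the $b_j$ are not all zero. Expanded in powers of $\tau$, \eqref{weier} is a homogeneous linear system for the $a_j,b_j$, with coefficients in the field $\CC(e,e',e'',\dots)$. It therefore has a nonzero solution in that field. For this solution $\sum_jb_j\beta_j\not\equiv0$, by the independence of the $\beta_j$.

If $e$ is meromorphic for $|t|<R$, the quotient $\sum_j a_j\beta_j/\sum_j b_j\beta_j$ is thus meromorphic for $|t|<R$, $|\tau|<\delta$. It is annihilated by $\partial_\tau-\partial_t$, so it extends $e$ to the disc of radius $R+\delta$. This proves the claim.

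Consequently $y_i(t)$ satisfies a monic equation of degree at most $d_i$ whose coefficients are meromorphic on $\CC$, and it has at most $d_i$ branches. This gives the bound $\ell=d_1\cdots d_n$ on a dense set of initial points. If any point had $\ell+1$ distinct return values, so would all nearby points, by continuous dependence along the same $\ell+1$ paths.
\end{proof}

\subsection{First integrals}
Let $K=\RR(y,H)$. This field of meromorphic functions on $U$ is closed under partial differentiation. Let $K_0\subset K$ be the subfield of first integrals, and let $F=(F_1,\dots,F_k)$, with $F_1=H$, be a transcendence basis of $K_0$. Any local Nash first integral is algebraic over $K_0$, as one sees by differentiating its minimal equation over $K$ along the flow. For algebraic functions, algebraic and functional independence coincide. So $k$ is the maximal number of independent algebraic first integrals. We introduce two assumptions:
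\begin{itemize}
\item[($\mathcal A_1$)] the energy shells are compact, that is, $H^{-1}(\Sigma)$ is compact for each compact set $\Sigma\subset H(U)$;
\item[($\mathcal A_2$)] the system is not superintegrable, that is, $k\le m$.
\end{itemize}

\begin{rem}\rm
Suppose that $H$ has a nondegenerate local minimum whose $m$ frequencies are rationally independent. Then ($\mathcal A_1$) holds on the component of a small sublevel set around it, and ($\mathcal A_2$) holds too. Indeed, Ziglin's lemma \cite{Zi} states that, given $k$ independent meromorphic germs, there are $k$ polynomials in them whose lowest order homogeneous terms are independent. Applied to $F$, it gives $k$ independent rational first integrals of the linearized system. The generic orbits of that system are dense in $m$-tori, so $k\le m$.
\end{rem}

\begin{theorem}\label{integrable}
Assume ($\mathcal A_1$), and suppose that $H$ has an EPS method of bounded complexity. Then $k\ge m$. If $k=m$, then $F_1,\dots,F_m$ are in involution and their joint flow has an algebraic addition theorem.
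\end{theorem}

\begin{proof}
Take $y^*$ and a Nash map $\mu$ from Lemma \ref{reduction} and Theorem \ref{addthm}. Moving $y^*$ slightly, we may assume $f(y^*)\ne0$. Put $r=n-k$, and choose $r$ of the coordinates, denoted $\hat y$, that are algebraically independent over $K_0$. Outside the zeros of a nonzero Nash function $Z$ on $U$, the map $(F,\hat y)$ is analytic and has nonzero Jacobian determinant $\Delta$. Call this open set $U^\circ$. We shall show that, for almost every $y$ near $y^*$, the level set of $F$ through $y$ is locally a piece of an isotropic torus.

\smallskip
\emph{Step 1: the manifold $V$ is a level set of $F$.} This is a known property of generic orbits (cf.\ \cite{Bo}), and we recall the argument. Let $E_d$ be the $K$-vector space of polynomials $P(y;\hat x)\in K[\hat x]$, of degree at most $d$, with $P(y;\hat\phi_t(y))\equiv0$. Replace $(y,t)$ by $(\phi_\tau(y),t-\tau)$ and differentiate at $\tau=0$. This shows that $E_d$ is stable when $f\cdot\nabla$ acts on the coefficients. Hence its reduced echelon basis has coefficients in $K_0$. Setting $t=0$ and using the choice of $\hat y$, we get $E_d=0$.

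The monomials of degree at most $d$ in $\hat\phi_t(y)$ are thus linearly independent over $K$. Their Taylor coefficients in $t$ belong to $K$, so some maximal minor of the matrix of these coefficients is a nonzero analytic function of $y$. Outside a null set, none of these countably many minors vanishes. There the $r$ functions $t\mapsto\hat\phi_t(y)$ are algebraically independent, and no Nash manifold of dimension less than $r$ contains the orbit. So, for almost every $y$ near $y^*$, we may take for $V$ in Theorem \ref{group} the germ of the level set $\{F=F(y)\}$.

\smallskip
\emph{Step 2: finite volume.} On the level sets of $F$ in $U^\circ$, consider the volume form $\nu=\Delta^{-1}\dd\hat y_1\wedge\dots\wedge\dd\hat y_r$. Since $\dd F_1\wedge\dots\wedge\dd F_k\wedge\nu$ is the Lebesgue volume, $\nu$ is flow-invariant. By ($\mathcal A_1$) and Fubini's theorem,
\begin{equation}\label{vol}
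\int_{U^\circ\cap\{F=F(y)\}}|\nu|<\infty
\end{equation}
for almost every $y\in U^\circ$. Fix $y\in U^\circ$ near $y^*$ for which both \eqref{vol} and the conclusion of Step 1 hold.

\smallskip
\emph{Step 3: $\Theta$ extends to an analytic map $\RR^r\to U$.} Let $B$ be a small ball about $0$ such that the first identity in \eqref{chart} holds for $u,v\in B$. We need two observations.

(a) If $\Theta$ extends analytically to a convex open set $C\ni0$ and $u\in C$, then the germ $w\mapsto\Theta(u+w)$ is algebraic over $\RR(\Theta(w))$. Suppose that this holds at $u$, and let $v\in B$ with $u+v\in C$. The polynomial relations persist on $B\cap(C-u)$, so $\Theta(u+v+w)$ is algebraic over $\RR(\Theta(v+w))$. By \eqref{chart}, $\Theta(v+w)$ is algebraic over $\RR(\Theta(w))$. Finitely many such steps lead from $0$ to any point of $C$.

(b) A polynomial $Q(\Theta(w))$ that is not identically zero cannot vanish along a segment $w=v+t\xi$, with $v\in B$ and $t$ small. This follows from Theorem \ref{group}(i), applied to $x\mapsto Q(\Theta(v)*x)$.

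Let $C_R$ be the open cylinder of radius $R$ about the line $\RR\xi$. By ($\mathcal A_1$) the flow is complete. So the formula $\Theta(u+t\xi)=\phi_t(\Theta(u))$, for $u\perp\xi$, extends $\Theta$ to such a cylinder, and we are done if $r=1$. Any analytic extension $C_R\to U$ still satisfies this formula, and takes its values in the compact set $\{H=H(y)\}$.

Suppose that the largest possible $R$ is finite, and let $u^*\in\partial C_R$. Write $u^*=u+v$ with $u\in C_R$ and $v\in B$. By (a), on the convex set $B\cap(C_R-u)$ the components of $\Theta(u+w)$ satisfy minimal equations with coefficients polynomial in $\Theta(w)$. By (b), their leading coefficients and discriminants are nonzero at $w=v+t\xi$ for some small $t$. All roots are analytic near that point, so $\Theta$ extends to a neighborhood of $u^*+t\xi$. Its value at $u^*+t\xi$ lies in the compact energy level, hence in $U$. Applying $\phi_{-t}$ gives an extension to a ball about $u^*$, with values in $U$.

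These extensions agree on overlaps, because the intersection of two such balls meets $C_R$ whenever it is nonempty. Finitely many of them cover the sphere $\partial C_R\cap\xi^\perp$. The flow then extends $\Theta$ to a larger cylinder, which is a contradiction.

\smallskip
\emph{Step 4: $\Theta$ factors through a torus.} Suppose that $\Theta(u)=\Theta(u')$. By (a), the difference $\Theta(u+w)-\Theta(u'+w)$ is a Nash function of $\Theta(w)\in V$. It vanishes for $w=t\xi$, hence identically, by Theorem \ref{group}(i). Thus $\Theta$ is injective on $\RR^r/\Lambda$, where $\Lambda$ is its group of periods. This group is discrete because $\Theta$ is injective near $0$.

By Theorem \ref{group}(iii), $\Theta^*\nu=c\,\dd u_1\wedge\dots\wedge\dd u_r$ near $0$, with a constant $c\ne0$. By analytic continuation, this identity and $F\circ\Theta=F(y)$ hold off the null set $\{Z\circ\Theta=0\}$. Then \eqref{vol} shows that $\RR^r/\Lambda$ has finite volume. So it is a torus.

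\smallskip
\emph{Step 5: conclusion.} We use an observation of Herman \cite{He}. The form $\Theta^*\omega$ has constant coefficients, by Theorem \ref{group}(iii). It is exact on the torus, because $\omega$ is exact on $\RR^n$. Therefore it is zero. Hence $V$ is isotropic, so that $r\le m$ and $k\ge m$.

If $k=m$, then $V$ is Lagrangian. The fields $J\nabla F_j$ are symplectically orthogonal to $V$, hence tangent to it. In particular $\{F_i,F_j\}(y)=0$. This holds for almost every $y$ near $y^*$, and so identically. These fields are Nash and flow-invariant, so they are constant in the chart $\Theta$. Their joint flow $\psi_u$ thus acts by translations, and \eqref{chart} gives
\begin{equation}\label{joint}
\psi_{u+v}(y)=\mu(\psi_u(y),y,\psi_v(y)).
\end{equation}
By analyticity, \eqref{joint} holds for all $y$ near $y^*$. This is an algebraic addition theorem.
\end{proof}

The Taylor coefficients of $\psi_u(y)$ in $u$ belong to $K$. So the addition theorem just obtained is valid on every component of $U^\circ$.

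\section{Theoretical existence results}\label{existence}

We now prove the converse. Translating the fibers of an integrable system by a Lagrangian section is a symplectic map \cite{Du}. What we need is a section that is both algebraic and accurate. The Gauss formulae supply one, with no need for a Lax pair or a spectral curve.

\begin{theorem}\label{construct}
Let \eqref{ode} be algebraically completely integrable, with integrals $F=(F_1,\dots,F_m)$ on $U'$. For every $y_0\in U'$ and $s\ge1$ there is an algebraic integrator $\Phi_h$ near $y_0$, analytic in $h$, that is symmetric, symplectic, of order at least $2s$, and conserves $F$.

If the component of the level set of $F$ through $y_0$ is compact, $\Phi_h$ extends with these properties to an invariant neighborhood of it. On this neighborhood the global error at time $t$ is at most $\mathrm{const}\cdot t\,h^{2s}$, for all $t\ge0$.
\end{theorem}

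\begin{proof}
The map $(u,v,y)\mapsto(\psi_u(y),y,\psi_v(y))$ is a local diffeomorphism onto the Nash manifold $\{(x,y,z):F(x)=F(y)=F(z)\}$. So \eqref{joint} defines an analytic map $\mu$ on this manifold near $(y_0,y_0,y_0)$. By the addition theorem, $\mu$ is Nash.

Let $\Psi_h$ be the $s$-stage Gauss method. It is symplectic, has order $2s$, and is Nash in $(h,y)$. Let $\cal L$ be an affine Lagrangian plane through $y_0$, transversal to the level set of $F$. For $(h,c)$ near $(0,F(y_0))$, the equation $F(\Psi_h(x))=c$ has a unique solution $x\in\cal L$ near $y_0$. Put $\sigma_h(c)=\Psi_h(x)$, and define
\begin{equation}\label{method}
\Phi_h(y)=\mu\big(\sigma_{h/2}(c),\,\sigma_{-h/2}(c),\,y\big),\qquad c=F(y).
\end{equation}
This map is Nash in $(h,y)$. There is a unique small $u(h,c)\in\RR^m$, analytic and odd in $h$, with $\sigma_{h/2}(c)=\psi_{u(h,c)}(\sigma_{-h/2}(c))$. By \eqref{joint},
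\begin{equation}\label{transl}
\Phi_h(y)=\psi_{u(h,F(y))}(y).
\end{equation}
So $\Phi_h$ conserves $F$, and $\Phi_{-h}=\Phi_h^{-1}$.

Since the $F_j$ are in involution, the pull-back of $\omega$ under $(u,x)\mapsto\psi_u(x)$ is
\begin{equation}\label{pull}
\omega+\sum_{j=1}^m\dd u_j\wedge\dd F_j(x).
\end{equation}
Fix $h$, and substitute $u=u(h,c)$ and $x=\sigma_{-h/2}(c)$. The maps $\sigma_{\pm h/2}$ parametrize the Lagrangian manifolds $\Psi_{\pm h/2}({\cal L})$, so we get $\sum_j\dd u_j(h,c)\wedge\dd c_j=0$. Substituting instead $u=u(h,F(y))$ and $x=y$ in \eqref{pull} now gives $\Phi_h^*\omega=\omega$.

We have $\Psi_h=\phi_h+O(h^{2s+1})$ and $F\circ\phi_h=F$. Hence $\sigma_h(c)=\phi_h(\sigma_0(c))+O(h^{2s+1})$, and $u(h,c)=he_1+O(h^{2s+1})$, where $e_1=(1,0,\dots,0)$. This gives the order.

Finally, a compact component has a relatively compact connected neighborhood that is invariant under all $\psi_u$, and on which $F$ is close to $F(y_0)$. Formula \eqref{transl} defines $\Phi_h$ there, and the polynomial equations satisfied by $\Phi_h$ persist by analyticity. The error bound follows from $\Phi_h^j(y)=\psi_{j(u-he_1)}(\phi_{jh}(y))$, because the fields $J\nabla F_i$ are bounded there.
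\end{proof}

\begin{theorem}\label{main}
Let $H$ be algebraic and satisfy ($\mathcal A_1$) and ($\mathcal A_2$). The following are equivalent:
\begin{itemize}
\item[(i)] on some ball there is an EPS method of bounded complexity;
\item[(ii)] the system is algebraically completely integrable;
\item[(iii)] near every point outside the zeros of a nonzero Nash function on $U$, there are symmetric algebraic EPS integrators of arbitrarily high order that conserve all algebraic first integrals.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Theorem \ref{integrable} and ($\mathcal A_2$) give $k=m$, and show that (ii) holds on every component of $U^\circ$. Theorem \ref{construct} then gives (iii), since each algebraic first integral is algebraic over $\RR(F)$, hence locally constant on the level sets of $F$. By Theorem \ref{construct} and Lemma \ref{reduction}, either of (ii) and (iii) implies (i).
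\end{proof}

\section{Test problems}\label{tests}

We settle the existence question for the three problems of \cite{BIT} and for two general families. The negative answers rely on Theorem \ref{branch}, which needs neither ($\mathcal A_1$) nor ($\mathcal A_2$): a single infinitely many-valued solution excludes an EPS method on every ball of the phase space. The computations are of a kind familiar in the study of complex-time singularities \cite{Yo,FG}.

\subsection{The Kepler and $N$-body problems}

\begin{corollary}
There is no EPS method of bounded complexity for $H=\frac12|p|^2-1/|q|$, $q\in\RR^2$. The same holds for the planar or spatial gravitational $N$-body problem, for any $N\ge2$ and any positive masses.
\end{corollary}

\begin{proof}
For $0<e<1$, a Kepler ellipse is given by
$$q=(\cos E-e,\ \sqrt{1-e^2}\,\sin E),\qquad |q|=1-e\cos E,\qquad t=E-e\sin E.$$
Any path in the complex $E$-plane that avoids the zeros of $1-e\cos E$ gives a continuation of this solution in $\cal M$. By Picard's theorem, we can choose a real $t_0$ that is not a critical value of $E-e\sin E$ and is attained at infinitely many complex points $E_j$. Paths from the real root to the $E_j$ project to closed paths in the $t$-plane. Now $q$ determines $E$ modulo $2\pi$, and $t(E+2\pi)=t(E)+2\pi$. So the return values are all distinct.

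For $N$ bodies, take a planar central configuration $a_1,\dots,a_N$. One is obtained by minimizing the Newtonian force function at fixed moment of inertia. Scale it so that the acceleration of the $i$th body is $-a_i$. The positions $q_1(t)a_i+q_2(t)a_i^\perp$ then form a solution, with mutual distances $(1-e\cos E)|a_i-a_j|$. The same paths apply.
\end{proof}

The orbit-preserving discretizations of the Kepler problem, such as \cite{Ci}, do not advance the physical time by a constant step, so there is no conflict with them.

\subsection{The quartic central force}

\begin{corollary}
For $H=\frac12|p|^2+|q|^4$, $q\in\RR^2$, there are algebraic EPS integrators of arbitrarily high order that also conserve $L=q_1p_2-q_2p_1$. They exist around every torus on which $\dd H$ and $\dd L$ are independent.
\end{corollary}

\begin{proof}
We verify the addition theorem for $F=(H,L)$ at a generic point, and apply Theorem \ref{construct}. Put $z=q_1+iq_2$, $X=-2|q|^2$ and $Y=\dot X=-4\,q\cdot p$. From $\bar z\dot z=q\cdot p+iL$ we get
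$$Y^2=4X^3-16HX-16L^2,\qquad \frac{\dot z}{z}=\frac{Y-4iL}{2X}.$$
After a complex shift of time, $X=\wp(t)$. Choose $a$ with $\wp(a)=0$ and $\wp'(a)=4iL$. In terms of the Weierstrass functions $\zeta$ and $\sigma$, we have $\dot z/z=\zeta(t+a)-\zeta(t)-\zeta(a)$. The flow of $L$ is a rotation, so the joint flow is given by
$$z=\mathrm{const}\cdot e^{i\theta-\zeta(a)t}\,\sigma(t+a)/\sigma(t).$$
Label the states $y,\psi_{u+v}(y),\psi_u(y),\psi_v(y)$ by $1,2,3,4$, so that $t_1+t_2=t_3+t_4$ and $\theta_1+\theta_2=\theta_3+\theta_4$. By the group law of the cubic, $(X_2,Y_2)$ is a rational function of the states $1,3,4$.

Let $Y=\alpha_{jk}X+\beta_{jk}$ be the chord through the points $j$ and $k$. The elliptic function $(\wp'-\alpha_{12}\wp-\beta_{12})/(\wp'-\alpha_{34}\wp-\beta_{34})$ has zeros $t_1,t_2$, poles $t_3,t_4$, and value $1$ at the origin. Writing it as a quotient of sigma functions and evaluating at $-a$, we obtain
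$$\frac{z_1z_2}{z_3z_4}=\frac{4iL+\beta_{12}}{4iL+\beta_{34}}.$$
So $z_2$ and $\dot z_2$ are also rational functions of the states $1,3,4$.
\end{proof}

This is a special Garnier system, for which B\"acklund transformations are known \cite{HKR}.

\subsection{The H\'enon-Heiles problem}

\begin{corollary}
There is no EPS method of bounded complexity for $H=\frac12(|p|^2+|q|^2)+q_1^2q_2-\frac13q_2^3$.
\end{corollary}

\begin{proof}
The system has the solution $q_1=0$, $q_2=\frac32\sin^{-2}(t/2)=6t^{-2}+O(1)$. Continuation once around the circle $|t|=1$ defines a local biholomorphism $M$ of $\CC^4$, which fixes the point reached by this solution at $t=1$. If a method existed, Theorem \ref{branch} would show that two of the points $y,M(y),\dots,M^\ell(y)$ coincide, for every nearby $y$. So $M^{\ell!}$ would be the identity.

However, the variational equation in the direction $q_1$ is $\ddot x+(1+2q_2)x=0$. Its exponents at $t=0$ solve $\lambda(\lambda-1)+12=0$, so that $\lambda=(1\pm i\sqrt{47})/2$. Hence the Jacobian of $M$ has the eigenvalues $-e^{\pm\pi\sqrt{47}}$, which are not roots of unity.
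\end{proof}

\subsection{Polynomial potentials}

\begin{corollary}
Let $H=\frac12|p|^2+W(q)$, where $W$ is a real polynomial of degree $d\ge1$ in any number of variables. If $H$ has an EPS method of bounded complexity, then $d\in\{1,2,3,4,6\}$. Each of these degrees occurs.
\end{corollary}

\begin{proof}
Suppose that a method exists and that $d=5$ or $d\ge7$. For $\lambda>0$, the scaling $q(t)\mapsto\lambda q(\lambda^{(d-2)/2}t)$ changes the potential into $\lambda^dW(q/\lambda)$, and leaves the bound $\ell$ of Theorem \ref{branch} unchanged. Letting $\lambda\to0$ and using continuous dependence, the bound also holds for the top homogeneous part $W_d$.

Let $c$ maximize $|W_d|$ on the unit sphere, and put $\gamma=W_d(c)\ne0$. Then $\nabla W_d(c)=d\gamma c$. So $q=x(t)c$ is a solution for the potential $W_d$ if $x$ is nonconstant and $(x,w)=(x,\dot x)$ lies on the smooth curve $w^2=2\gamma(1-x^d)$. Every path on this curve continues the solution, with $\dd t=\dd x/w$.

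Let $\Pi\subset\CC$ be the group of periods of $\dd x/w$. It is invariant under multiplication by $\zeta=e^{2\pi i/d}$, and it contains $2(\zeta-1)\int_0^1\dd x/w\ne0$. If $\Pi$ were discrete, it would be a lattice and $2\cos(2\pi/d)$ would be an integer, which is false. So there are arbitrarily small periods $\varpi\ne0$. Following a loop with period $\varpi$, and then going straight back in time by $\varpi$, gives a return value with position $x(-\varpi)c$. Infinitely many of these are distinct, which is a contradiction.

For the last assertion take $m=1$ and $W=q^d$. The system is affine for $d=1,2$. For $d=3,4$ the function $q$ is elliptic. For $d=6$ so is $x=q^{-2}$, which satisfies $\dot x^2=8Hx^3-8$. In each case the classical addition formulae depend algebraically on $H$, and Theorem \ref{construct} applies.
\end{proof}

\section{Conclusions}

An energy-preserving symplectic method always carries an addition theorem for the exact flow, whatever first integrals the system has. For algebraic Hamiltonians this gives a test of non-existence that can be run on a single complex solution. Under ($\mathcal A_1$) and ($\mathcal A_2$) it gives a complete answer: methods of bounded complexity exist exactly for the algebraically completely integrable systems, and then they exist at every order.

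Two questions remain. For superintegrable systems and for noncompact energy shells we have a necessary condition (Theorem \ref{branch}) and a sufficient one (Theorem \ref{construct}), and we do not claim that they coincide. For methods that evaluate transcendental functions of the state, Theorems \ref{addthm} and \ref{group} still hold, but the results of Section \ref{necessary} do not apply. The exact Kepler flow shows that the answer is then different, and it would be interesting to characterize the systems that admit such methods.

\end{document}
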